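# The fate and the fractal exponent of interacting holographic dark energy in fractal cosmology

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we treat analytically the interacting New Holographic Dark Energy (NHDE) model in a flat fractal universe, and extend the analysis to arbitrary matter and arbitrary decreasing fractal weight $\nu$. For the equations used in earlier work on the model, we find the exact threshold that separates de Sitter, Little Rip and Big Rip futures. We then include the pressure equation, which that work leaves out. If the total energy density is non-negative and the scale factor grows without bound, the deceleration parameter obeys $\limsup q\geq1$. Hence no dark energy, interaction or cosmological constant can sustain eternal acceleration while the weight decreases. In the ghost-free range of the theory, we also bound the present fractal exponent $\beta_0$ in terms of a single early value of the Hubble rate. If the rate at recombination is at most four times the standard one, then $\beta_0<10^{-8}$, in contrast with the fitted value $0.496$. The constants in both bounds are optimal. For the increasing weight used in the tightest fit known to us, we exclude every non-zero exponent allowed by that fit.

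## 1 INTRODUCTION

The origin of the accelerated expansion of the universe [1] is still unknown. Holographic dark energy relates it to an infrared cutoff on the vacuum energy [2], and the NHDE model adds a correction suggested by the DGP braneworld [3]. Models of this kind can be phantom-like, so their final state is an active subject [4].

Fractal cosmology was proposed by Calcagni [5]. The integration measure carries a weight $\nu$, whose exponent $\beta$ lowers the effective dimension of space-time to $4-\beta$. Calcagni showed that the field equations imply a purely gravitational constraint, and solved it for $\nu=t^{-2}$. That solution was applied to several dark energy models in [6], and interacting models with $\nu=t^{-\beta}$ were studied in [7].

Sadri, Khurshudyan and Chattopadhyay [8] studied interacting NHDE with $\nu=a^{-\beta}$ and fitted $\beta=0.496\pm0.005$. From an assumed form of $H(t)$, they inferred a de Sitter future when the interaction is proportional to the matter density, and a Big Rip when it is proportional to the dark energy density. Das et al. [9] noted that the constraint overdetermines the dynamics. Their fit, which does not impose it, gives $0.36<\beta<0.52$. Other dark energy models followed [10]. The tightest fit we know of is due to Asghari and Sheykhi [11]. They took an increasing power-law weight with no kinetic term and obtained $|\beta|<1.5\times10^{-3}$ at 95% confidence.

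Each of these analyses fixes the form of the weight in advance. Our main results, Results 2 and 3 below, fix neither the weight nor the matter content. The constraint itself is Calcagni's. Two ideas that we use are familiar from scalar-tensor cosmology [12,13]: expansion damps the velocity of the scalar, and positivity of the energy limits that velocity. Our contributions are the explicit estimates, uniform in the fractal parameter $\omega$, and the results drawn from them.

Section 2 derives these estimates. Section 3 sets up the NHDE model, and Section 4 gives the statefinder of a power-law weight. Section 5 determines the future of the universe, and Section 6 bounds the fractal exponent. Section 7 contains the conclusions.

## 2 FRACTAL COSMOLOGY

### 2.1 FIELD EQUATIONS

With $8\pi G=1$, the action is

$$S=\int d^4x\,\nu\sqrt{-g}\left[\tfrac12\left(R-2\Lambda-\omega\,\partial_\mu\nu\,\partial^\mu\nu\right)+\mathcal L_m\right].\tag{1}$$

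For a flat FRW metric and a smooth weight $\nu(t)>0$, its equations are [5,9,11]

$$3H^2+3H\frac{\dot\nu}{\nu}-\frac\omega2\dot\nu^2=\rho,\tag{2}$$

$$2\dot H+3H^2+\frac{\ddot\nu}{\nu}+2H\frac{\dot\nu}{\nu}+\frac\omega2\dot\nu^2=-p,\tag{3}$$

$$\dot\rho+\left(3H+\frac{\dot\nu}{\nu}\right)(\rho+p)=0.\tag{4}$$

Here $\rho$ and $p$ are the totals, with $\Lambda$ included. We call Eqs. (2)–(4) the *complete system*. Ref. [8] uses only Eqs. (2) and (4), which we call the *reduced system*.

Throughout, $H>0$, a prime denotes $d/dN$ with $N=\ln a$, and $q=-1-H'/H$. We set $a=\nu=1$ today; a rescaling of $\nu$ only redefines $\omega$. Subscripts $0$ and $1$ denote values today and at a chosen instant $N_1$. Define

$$\beta=-\frac{\nu'}{\nu},\qquad W=\omega\nu^2,\qquad \Delta=1+\beta(1+W),\qquad P=a^3\nu H.\tag{5}$$

The exponent $\beta$ may vary with time, and it is constant for $\nu=a^{-\beta}$. These definitions give $W'=-2\beta W$ and $P'/P=2-q-\beta$.

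Writing $F=1-\beta-W\beta^2/6$, Eqs. (2) and (3) become

$$\rho=3H^2F,\qquad \frac{\rho+p}{H^2}=\beta'-(2-\beta)\frac{H'}{H}-\beta\Delta.\tag{6}$$

Differentiating the first of these yields

$$\frac{\rho'}{H^2}=6F\frac{H'}{H}-(3+W\beta)\beta'+W\beta^3.\tag{7}$$

We insert both in Eq. (4), which reads $\rho'+(3-\beta)(\rho+p)=0$, and use $6F-(3-\beta)(2-\beta)=-\beta\Delta$. The result has an overall factor $\beta$. Wherever $\beta\neq0$ it gives

$$(1+W)\beta'=W\beta^2-(2-q-\beta)\Delta.\tag{8}$$

This is the gravitational constraint of [5] in our variables. It is absent when $\nu$ is constant, but holds in full for any non-zero $\beta$, however small. Since $\Delta'=(1+W)\beta'-2W\beta^2$, it can be written as

$$(P\Delta)'=-PW\beta^2.\tag{9}$$

### 2.2 ESTIMATES FOR A GENERAL WEIGHT

By a *fractal epoch* we mean an interval on which the complete system holds with $H>0$, $\beta>0$ and $\rho\geq0$. The gravitational part of Eq. (1) has the Brans–Dicke form with coupling function $W$, so we call the epoch *ghost-free* if $2W+3>0$. This includes every $\omega\geq0$. Since $|W|$ does not increase, the condition persists once it holds.

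Consider a ghost-free fractal epoch that starts at $N_1$ and has length at least $1/4$ in $N$. Put $s=\sqrt{1+2W/3}$. Then

$$F=\left(1-\frac\beta2\right)^2-\frac{s^2\beta^2}{4},\qquad s'=\frac{W'}{3s}=-\beta\,\frac{s^2-1}{s}.$$

The condition $F\geq0$ forbids $\beta=2$. If $\beta>2$ throughout, it gives $-W\beta^2/6\geq\beta-1>\beta/2$, so $W<0$ and $W'>6$. Then $W$ could not remain in $(-3/2,0)$ for a quarter of an e-fold. Hence $\beta<2$ throughout, and $F\geq0$ becomes

$$\beta\leq\frac{2}{1+s}.\tag{10}$$

Since $\Delta=1+\beta(3s^2-1)/2$ is affine in $\beta$,

$$\Delta\ \text{ lies between }\ 1\ \text{ and }\ \frac{s(1+3s)}{1+s}.\tag{11}$$

**The case $\omega\geq0$.** Here $s\geq1$, $s'\leq0$ and $1<\Delta\leq3s$. By Eq. (9), $P\Delta$ does not increase. Using $(s^2-1)/(4s)\leq(s-1)/2$ and Eq. (10), we also have

$$\left(\ln(a\nu)+\frac s4\right)'=1-\beta\left(1+\frac{s^2-1}{4s}\right)\geq1-\beta\,\frac{1+s}{2}\geq0.$$

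Therefore, for $N\geq N_1$,

$$P\Delta\leq P_1\Delta_1\leq3s_1P_1,\qquad \Delta>1,\qquad a\nu\geq a_1\nu_1e^{(s_1-s)/4}\geq a_1\nu_1.\tag{12}$$

**The case $\omega<0$.** Here $0<s<1$ and $s'>0$, and Eq. (11) gives $s\leq\Delta\leq1+3s$. From Eq. (10),

$$\frac\Delta\beta=\frac1\beta+\frac{3s^2-1}{2}\geq\frac{s(1+3s)}{2}.$$

Since $-W\beta=3ss'/2$, Eq. (9) yields

$$(\ln P\Delta)'=\frac{3ss'}{2}\,\frac\beta\Delta\leq\frac{3s'}{1+3s}.$$

Thus $P\Delta/(1+3s)$ does not increase, and it is at most $P_1$.

Next, $F\geq0$ and $\beta<2$ give $\beta\leq1-W\beta/3=1+W'/6$. Hence $(\ln a\nu)'\geq-W'/6$, and the total increase of $W$ is below $3/2$. Therefore, for $N\geq N_1$,

$$P\Delta\leq4P_1,\qquad \Delta\geq s_1,\qquad a\nu\geq e^{-1/4}a_1\nu_1.\tag{13}$$

## 3 NHDE IN FRACTAL COSMOLOGY

With the Hubble horizon as cutoff, the NHDE density is [3,8]

$$\rho_D=3c^2H^2\left(1-\frac{\epsilon}{3r_cH}\right)=3H(c^2H+\mu),\qquad \mu=-\frac{\epsilon c^2}{3r_c},\tag{14}$$

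where $r_c>0$ is the constant crossover scale and $\epsilon=\pm1$. Dark matter obeys

$$\dot\rho_m+(3-\beta)H\rho_m=Q,\qquad Q=3H\left(b_m^2\rho_m+b_D^2\rho_D\right),\tag{15}$$

and dark energy loses the same amount $Q$. The two interactions of [8] are the cases $b_D=0$ and $b_m=0$.

For the reduced system we take a constant $\beta\in(0,1)$. Let $m=3-\beta-3b_m^2$, assumed positive, and $d=3b_D^2$. Eq. (2) gives

$$\rho_m=3H(AH-\mu),\qquad A=A_\infty-\frac{\omega\beta^2}{6}a^{-2\beta},\qquad A_\infty=1-\beta-c^2.\tag{16}$$

Eq. (15) reads $\rho_m'=-m\rho_m+d\rho_D$. Substituting Eqs. (14) and (16), we obtain

$$H'=g\,(B-DH),\tag{17}$$

where

$$g=\frac{H}{2AH-\mu},\qquad B=(m+d)\mu,\qquad D=mA+A'-dc^2.$$

At late times $D=D_\infty+O(a^{-2\beta})$, with $D_\infty=mA_\infty-dc^2$. Section 5.1 extracts the future of the model from Eq. (17).

## 4 STATEFINDER DIAGNOSTIC

In the complete system, a constant $\beta\in(0,1)$ fixes the expansion without reference to the dark sector. Eq. (8) becomes $\Delta P'/P=W\beta^2=-\Delta'/2$, so $P^2\Delta$ is constant. Moreover $\Delta\neq0$, because $\Delta=0$ would force $W=0$ and hence $\Delta=1+\beta$. Thus

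$$\frac{H^2}{H_0^2}=a^{2\beta-6}\,\frac{1+\beta+\beta\omega}{1+\beta+\beta\omega a^{-2\beta}},\qquad q=2-2\beta+\frac{\beta(1+\beta)}{\Delta}.\tag{18}$$

If $\Delta_0>0$, the universe never accelerates. If $\Delta_0<0$, which requires $\omega<-2$, then $H$ diverges at the finite scale factor where $\Delta$ vanishes.

The statefinder [14] is $r=\dddot a/(aH^3)=q(2q+1)-q'$. Eq. (18) gives $q'=2(2-\beta-q)(q-2+2\beta)$, so

$$r=4q^2-(7-6\beta)q+4(1-\beta)(2-\beta)\tag{19}$$

for every $\omega$. When $\beta\leq1/2$ and $q\leq0$, this implies $r\geq3$. The approach to the $\Lambda$CDM value $r=1$ found in [8] therefore cannot occur during acceleration once Eq. (3) is imposed.

## 5 SINGULARITY

We use the following names for the possible futures [15,16]:

- **Big Rip (Type I):** $a$ and $H$ diverge at a finite time.
- **Big Freeze (Type III):** $H$ diverges at a finite time and finite $a$.
- **Little Rip:** $H$ diverges only as $t\to\infty$.
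- **de Sitter:** $H$ tends to a positive constant.

### 5.1 THE REDUCED SYSTEM

Assume first that $A_\infty>0$, as holds at the best fit of [8]. Call a solution *admissible* if it extends to $a\to\infty$ with $\rho_m>0$ and $\rho_D>0$. With $\Omega_m=\rho_m/3H^2$, we have

$$1/g=A+\Omega_m,\qquad 0<\Omega_m<A+c^2.$$

So at late times $g$ lies between two positive constants.

For $\epsilon=-1$, every solution with $\rho_m>0$ today is admissible. In this case $\mu>0$, so $\rho_D>0$, and $\rho_m'\geq-m\rho_m$ keeps $\rho_m$ positive. Eq. (16) gives $A_0>0$, and $A$ moves monotonically to $A_\infty>0$. Hence $H>\mu/A$ stays away from zero and $g$ is bounded. By Eq. (17), $H$ cannot diverge at finite $N$.

For an admissible solution, introduce $\tau=\int g\,dN$. The difference $D-D_\infty$ is integrable in $\tau$, so

$$I(\tau)=\exp\left[-\int_\tau^\infty(D-D_\infty)\,d\tilde\tau\right]$$

tends to $1$. Eq. (17) becomes

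$$\frac{d(IH)}{d\tau}=BI-D_\infty\,IH.\tag{20}$$

Integrating this linear equation gives three cases.

**(i) $D_\infty>0$.** Then $H\to B/D_\infty$, which requires $\epsilon=-1$. Both densities tend to constants, with $\rho_m/\rho_D\to d/m$. Eq. (4) then gives the equation of state $w_D\to-1-d/m$.

**(ii) $D_\infty=0$.** Then $H\sim B\tau$, which again requires $\epsilon=-1$. Since $g\to1/(2A_\infty)$, we have $H\sim BN/(2A_\infty)$. The time $t=\int dN/H$ diverges, so this is a Little Rip.

**(iii) $D_\infty<0$.** Then $IH=Ke^{|D_\infty|\tau}+B/D_\infty+o(1)$ for a constant $K\geq0$. If $K>0$, then $H'/H\to|D_\infty|/(2A_\infty)$, and there is a Big Rip at a finite time $t_s$ with

$$H\sim\frac{2A_\infty}{|D_\infty|\,(t_s-t)}.\tag{21}$$

For $\epsilon=-1$, positivity of $H$ forces $K>0$. For $\epsilon=+1$, the value $K=0$ corresponds to a de Sitter limit. Solutions with $K>0$ exist on this branch too. If $H>2B/D_\infty$ at a late enough time, Eq. (17) makes $H$ increase forever. Both densities then stay positive, because $A>0$ and $B/D_\infty>|\mu|/c^2$.

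Finally, let $\epsilon=-1$ and $A_\infty\leq0$. The solution exists as long as $A>0$, and satisfies $H>\mu/A$. If $A_\infty<0$, then $A$ vanishes at a finite scale factor and there is a Big Freeze. If $A_\infty=0$, then $H>\mu a^{2\beta}/A_0$ and there is a Big Rip. We do not classify the remaining case, $\epsilon=+1$ with $A_\infty\leq0$.

**Result 1.** *Let $c^2<1-\beta$. For every $\omega$, the reduced system has an admissible Big Rip solution if and only if*

$$3b_D^2c^2>(3-\beta-3b_m^2)(1-\beta-c^2),\tag{22}$$

*that is, $D_\infty<0$. The futures of all admissible solutions are those in Table 1.*

| | $\epsilon=-1$ | $\epsilon=+1$ |
|---|---|---|
| $D_\infty>0$ | de Sitter, $w_D\to-1-d/m$ | no admissible solution |
| $D_\infty=0$ | Little Rip | no admissible solution |
| $D_\infty<0$ | Big Rip | Big Rip, or de Sitter if $K=0$ |

*Table 1: The future of the reduced NHDE model for $c^2<1-\beta$.*

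An interaction proportional to $\rho_D$ is therefore not sufficient for a Big Rip. Take the values $\beta=0.496$ and $c=0.691$ of [8], with $b_D^2=0.035$ and $b_m=0$. The two sides of Eq. (22) are $0.050$ and $0.066$, so there is no rip. For $\epsilon=-1$, the Big Rip sets in at $c\simeq0.6955$ and gives way to a Big Freeze at $c\simeq0.7099$. Both thresholds lie inside the $1\sigma$ interval for $c$ reported in [8].

### 5.2 THE COMPLETE SYSTEM

We now allow any weight and any matter content, and consider a fractal epoch that extends to $a\to\infty$.

Suppose first that it is ghost-free from some $N_1$ on. By Eq. (12) or (13), $P$ is bounded above and $a\nu$ is bounded below by a positive constant. Since $a^2H=P/(a\nu)$, there is a constant $C$ such that

$$H\leq\frac{C}{a^2},\qquad a^2\leq a_1^2+2C(t-t_1).\tag{23}$$

As $(\ln a^2H)'=1-q$, it follows that $\limsup q\geq1$.

Otherwise $W\leq-3/2$ at all times, and Eq. (8) reads

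$$|1+W|\,\beta'=|W|\beta^2+(2-q-\beta)\left(1-\beta\,|1+W|\right).\tag{24}$$

Suppose that $q\leq q_*<2$ for all $N\geq N_1$. Since $|1+W|\leq|1+W_1|$, Eq. (24) gives $\beta'>0$ whenever

$$\beta<\beta_*=\min\left(2-q_*,\ |1+W_1|^{-1}\right).$$

Hence $\beta\geq\min(\beta_1,\beta_*)>0$ for all later times. Then $W'=-2\beta W$ drives $W$ to zero, which contradicts $W\leq-3/2$. In this case, therefore, $\limsup q\geq2$.

**Result 2.** *For every $\omega$, every weight and every matter content, a fractal epoch that extends to $a\to\infty$ satisfies*

$$\limsup_{a\to\infty}q\geq1.\tag{25}$$

*In particular it cannot accelerate forever. If it is ghost-free at some instant, then $a=O(t^{1/2})$ and $H\to0$, which excludes all four futures listed above.*

The constant in Eq. (25) is optimal. For $\beta=1$ and $-1<\omega<0$, Eq. (18) still solves the complete system, with $\rho=-WH^2/2>0$ and $q\to1$.

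Dark matter makes the restriction stronger. Suppose that $\rho\geq\rho_m>0$ and $Q\geq0$, with no assumption on the form of $Q$. Then $a^3\nu\rho_m$ does not decrease. Eq. (10) implies $F\leq1$, so in a ghost-free epoch

$$3P^2\geq a^6\nu^2\rho_m\geq(a^3\nu\rho_m)_1\,(a\nu)\,a^2.$$

By Eq. (12) or (13), $a$ is bounded. The interacting NHDE model with positive densities thus has no ghost-free fractal epoch extending to $a\to\infty$, whatever the weight. For $\omega\geq0$, an epoch that includes the present obeys

$$a\leq\frac{\Delta_0}{\sqrt{\Omega_{m0}}}.\tag{26}$$

For the values $\beta_0=0.496$ and $\Omega_{m0}=0.278$ of [8], $F\geq0$ gives $\Delta_0<7.6$, and hence $a<15$.

## 6 OBSERVATIONAL BOUND

### 6.1 DECREASING WEIGHT

Consider a ghost-free fractal epoch lasting from redshift $z_1$ until today, with $T=\ln(1+z_1)\geq1/4$ and $\beta_0\leq1$.

For $\omega\geq0$, two of these conditions cost little. First, $\beta_0\leq1$ follows from $\rho\geq0$. Second, if $q<2$, then $\beta_0>0$ already implies $\beta>0$ at all earlier times. Indeed, at the last zero of $\beta$, Eq. (8) would hold by continuity and give $(1+W)\beta'=q-2<0$, so $\beta$ could not become positive.

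Our only observational input is the ratio $H(z_1)/H_0$. Define

$$\lambda=\frac{H(z_1)}{H_0(1+z_1)^2},\qquad \delta=\frac{\lambda}{1+z_1},\qquad \eta=3\delta\left(1+5T+2T^2\right),\tag{27}$$

so that $P_1/P_0=\lambda a_1\nu_1=\delta\nu_1$. Assume $\lambda\leq1/12$. Using $Te^{-T}\leq1/e$ and $T^2e^{-T}\leq4/e^2$, we get

$$\eta\leq\tfrac14\left(1+5/e+8/e^2\right)<1.$$

If $\omega<0$, Eq. (13) gives $\Delta_0\leq4e^{1/4}\lambda<1/2$. But $\omega>-3/2$ and $\beta_0\leq1$ give $\Delta_0>1/2$. This case is therefore impossible.

If $\omega\geq0$, Eq. (12) and the inequality $s_1e^{-s_1/4}\leq4/e$ give

$$1<\Delta_0\leq3\lambda s_1e^{(s_0-s_1)/4}\leq12\lambda\,e^{s_0/4-1}.$$

Hence $s_0>4$, and $\xi=\sqrt{2\omega/3}=\sqrt{s_0^2-1}$ exceeds $2$.

Since $s=\sqrt{1+\xi^2\nu^2}\geq\xi\nu$, Eq. (10) gives $-\nu'=\beta\nu\leq2/\xi$. Consequently

$$\nu_1\leq1+\frac{2T}{\xi},\qquad s_1\leq1+\xi\nu_1\leq1+\xi+2T.$$

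Inserting these in Eq. (12) and using $\xi>2$, we find

$$1+\tfrac32\beta_0\xi^2\leq\Delta_0\leq3\delta\nu_1s_1\leq3\delta\xi+\eta.\tag{28}$$

Because $\beta_0>0$, this requires $3\delta\xi>1-\eta$. It also gives

$$\beta_0\leq\frac{2\delta}{\xi}-\frac{2(1-\eta)}{3\xi^2}.$$

The right side is a quadratic in $1/\xi$, and taking its maximum eliminates $\omega$.

**Result 3.** *Suppose that a ghost-free fractal epoch lasts from $z_1$ until today, with $T\geq1/4$, $\beta_0\leq1$ and $\lambda\leq1/12$. Then, for every weight and every matter content,*

$$\beta_0\leq\frac{3\delta^2}{2(1-\eta)},\qquad \omega>\frac{(1-\eta)^2}{6\delta^2}.\tag{29}$$

At high redshift the standard history has

$$\lambda^2\simeq\Omega_{m0}\left[\frac1{1+z_1}+\frac1{1+z_{\rm eq}}\right].$$

With $\Omega_{m0}\simeq0.315$ and $z_{\rm eq}\simeq3400$ [17], this gives $\lambda\simeq0.02$ at recombination and $\lambda\simeq0.01$ at the end of nucleosynthesis. The condition $\lambda\leq1/12$ therefore allows an expansion rate four and eight times the standard one, respectively. Table 2 evaluates Eq. (29).

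| $1+z_1$ | Assumed limit on $\lambda$ | Upper bound on $\beta_0$ | Lower bound on $\omega$ |
|---|---|---|---|
| $1091$ | $1/12$ | $9.1\times10^{-9}$ | $2.6\times10^{7}$ |
| $1091$ | $0.02$ | $5.1\times10^{-10}$ | $4.8\times10^{8}$ |
| $10^8$ | $1/12$ | $1.1\times10^{-18}$ | $2.3\times10^{17}$ |

*Table 2: Bounds on a ghost-free fractal epoch that lasts until today.*

### 6.2 OPTIMALITY

Take any history $H(N)$ with $q\leq1$ on $[-T,0]$ and $\lambda\leq1/12$. Then $T\leq\ln(1/\delta)$. Any solution of Eq. (8) with $W'=-2\beta W$ yields a solution of the complete system, with $\rho$ and $p$ defined by Eq. (6).

**The coefficient $3/2$ cannot be lowered.** Put $X=\sqrt{1+W}$ and $Y=\beta X$. For $W>0$ and $Y>0$, the equations give

$$Y'=-\frac{P'}{P}\left(Y+\frac1X\right),\qquad -Y<X'<0.$$

Fix $y\in(0,\sqrt6)$, start from $Y_1=y$ and $X_1=2/(y\delta)$, and let $\delta\to0$.

As long as $0<Y\leq y$, we have $X_1-yT\leq X\leq X_1$. Hence $X/X_1\to1$, $\beta=O(\delta)$ and $\nu/\nu_1\to1$ uniformly. It follows that $P'>0$, that $Y$ decreases, and that $P\leq P_1/\delta$. Integrating $(PY)'=-P'/X$ gives

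$$PY=P_1y-(1+o(1))\,\frac{y\delta}{2}\,(P-P_1).$$

This stays positive, so the solution reaches $N=0$, and $F\geq1-\beta-y^2/6>0$ throughout. At $N=0$ we have $P_0\sim P_1/\delta$. Therefore $Y_0\sim y\delta/2$ and $\beta_0\sim y^2\delta^2/4$. As $y\to\sqrt6$, the coefficient of $\delta^2$ tends to $3/2$.

**The ghost-free condition cannot be dropped.** Start instead from $W_1=-(2+4T)$ and $\beta_1=1/(1+4T)$, so that $\Delta_1=0$. Eq. (9) keeps $\Delta\geq0$, that is, $\beta\leq1/(|W|-1)$.

While $|W|\geq2$, this gives $\beta\leq1$, $F>0$ and $W'\leq4$, and Eq. (24) gives $\beta'>0$. Hence $|W|\geq2$ holds up to $N=0$, and $\beta_0>1/(1+4T)$. For an epoch starting at recombination, this exceeds $0.034$.

### 6.3 INCREASING WEIGHT

The weight used in [11] corresponds to $\beta<0$ in our convention. Eq. (9) still holds. If $\omega\geq0$ and $\beta<0$ on $[-T,0]$, then $\Delta_1<1$ and $\nu_1<1$. Hence $\Delta_0\leq\delta\nu_1\Delta_1<\delta$, which means

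$$|\beta_0|>\frac{1-\delta}{1+\omega}.\tag{30}$$

The fit of [11] sets $\omega=0$. Taking $z_1$ at recombination and $\lambda\leq1/12$, Eq. (30) requires $|\beta_0|>0.9999$. The range $0<|\beta|<1.5\times10^{-3}$ left open by that fit therefore contains no solution of the complete system with such a history. Only $\beta=0$, which is general relativity, remains.

## 7 CONCLUSIONS

In this paper, we first determined the future of the interacting NHDE model of [8] from its own equations, without assuming a form for $H(t)$. For $c^2<1-\beta$, a Big Rip is possible exactly when Eq. (22) holds, and this condition fails at the published central values.

We then imposed all the field equations of the fractal action. With a decreasing weight and non-negative total density, unbounded expansion requires $\limsup q\geq1$. The de Sitter and Big Rip futures of the reduced model therefore cannot be recovered by changing the dark energy, the interaction or the profile of the decreasing weight.

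In the ghost-free range, an expansion rate at recombination no larger than four times the standard one limits the present exponent to $\beta_0<10^{-8}$. This is more than seven orders of magnitude below the values fitted for decreasing weights in [8,9]. For the increasing weight of [11], the non-zero part of the allowed range is excluded.

These bounds are analytic consequences of the stated limit on $H(z_1)$, and are not the output of a likelihood analysis. They apply to flat backgrounds governed by Eqs. (2)–(4). They do not cover theories with a potential for the weight or with modified derivatives [18], or the emergent fractional model of [19]. Within the present theory, a realistic history with a weight that decreases at an observable rate ($10^{-8}<\beta_0\leq1$) must have passed through the range $2W+3\leq0$ or through a negative total density.
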